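\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}[1]{[\![#1]\!]}

\title[Convergence to the critical 2d Stochastic Heat Flow]{A short proof of convergence to the\\ critical 2d Stochastic Heat Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

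\begin{document}

\begin{abstract}
Caravenna, Sun and Zygouras proved that the rescaled partition functions of the two-dimensional directed polymer converge, in the critical window, to a universal limit called the Critical 2d Stochastic Heat Flow. We give a short and self-contained proof. Two polymers on different lattices are compared directly, by exchanging their time slices one at a time. The exchange requires the limit of the second moment and an upper bound on the third, and the latter follows from two elementary random walk inequalities. No coarse-grained model, fourth moment or delta-Bose gas is involved.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Overview}
The directed polymer in random environment is a lattice version of the Stochastic Heat Equation with multiplicative white noise. In two space dimensions it has a phase transition when the disorder strength is of order $1/\sqrt{\log N}$, where $N$ is the length of the polymer \cite{CSZ17}. In a window around the transition point, the spatially averaged partition functions have convergent moments \cite{BC98,CSZ19b,GQT21}, but the limiting moments grow too fast for the classical moment criteria to apply. Convergence in law was established by Caravenna, Sun and Zygouras \cite{CSZ23}, who named the limit the \emph{Critical 2d Stochastic Heat Flow} (SHF).

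The purpose of this paper is to prove their theorem by elementary means. The only results that we import are textbook ones: standard limit theorems and tail bounds for the simple random walk, Burkholder's inequality, and basic facts on weak convergence.

\subsection{The model}
Let $S$ be the simple symmetric random walk on $\Z^2$, with law $\P$, expectation $\E$ and kernel $q_n(z):=\P(S_n=z\,|\,S_0=0)$. Let $(\omega(n,z))_{n\ge0,\,z\in\Z^2}$ be i.i.d.\ random variables, with expectation $\bbE$, such that for some $\beta_0>0$
\begin{equation}\label{eq:omega}
\bbE[\omega]=0,\qquad \bbE[\omega^2]=1,\qquad
\Lambda(\beta):=\log\bbE[e^{\beta\omega}]<\infty\quad\text{for }\beta\in[0,\beta_0].
\end{equation}
A sequence $\beta_N>0$ defines the weights
\begin{equation}\label{eq:eta}
\eta_N(n,z):=e^{\beta_N\omega(n,z)-\Lambda(\beta_N)},
\end{equation}
which have mean one and variance $\sigma_N^2=e^{\Lambda(2\beta_N)-2\Lambda(\beta_N)}-1$. The \emph{critical window} with parameter $\vartheta\in\R$ is the condition
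\begin{equation}\label{eq:window}
\sigma_N^2=\frac1{R_N}\Big(1+\frac{\vartheta+o(1)}{\log N}\Big),
\qquad\text{where}\quad R_N:=\sum_{n=1}^Nq_{2n}(0)\sim\frac{\log N}{\pi}.
\end{equation}

For $s\ge0$ write $\ev s:=2\lfloor s/2\rfloor$. For $x\in\R^2$, let $x_N$ be the point nearest to $\sqrt N x$ among the points of $\Z^2$ with even coordinate sum (ties are broken arbitrarily). For $0\le s\le t$, the \emph{rescaled partition function} is the random measure on $\R^2\times\R^2$ given by
\begin{equation}\label{eq:Z}
\cZ_{N;s,t}(\dd x,\dd y):=\frac N4\,
\E\bigg[\prod_{\ev{Ns}<k<\ev{Nt}}\eta_N(k,S_k)\;\ind_{\{S_{\ev{Nt}}=y_N\}}\,\bigg|\,S_{\ev{Ns}}=x_N\bigg]\dd x\,\dd y.
\end{equation}
Spaces of locally finite measures carry the vague topology.

\subsection{Main results}
The following is \cite[Theorem~1.1]{CSZ23}.

\begin{theorem}[Critical 2d Stochastic Heat Flow]\label{th:main}
Assume \eqref{eq:omega}--\eqref{eq:window}. As $N\to\infty$, the process $(\cZ_{N;s,t})_{0\le s\le t<\infty}$ converges in finite dimensional distributions to a process of random measures $\cZ^\vartheta=(\cZ^\vartheta_{s,t})_{0\le s\le t<\infty}$. The law of $\cZ^\vartheta$ depends only on $\vartheta$, and in particular not on the law of $\omega$.
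\end{theorem}

The exponential form \eqref{eq:eta} of the weights plays no role, and we prove a more general statement.

\begin{theorem}[General weights]\label{th:general}
For each $N$, let $(\eta_N(n,z))_{n\ge0,\,z\in\Z^2}$ be i.i.d.\ non-negative random variables with mean one. Assume that their variance $\sigma_N^2$ satisfies \eqref{eq:window} and that
\begin{equation}\label{eq:kappa}
\kappa_N:=\bbE\big[|\eta_N-1|^3\big]\longrightarrow0.
\end{equation}
Then the measures \eqref{eq:Z} converge in finite dimensional distributions, and the law of the limit depends only on $\vartheta$.
\end{theorem}

The proof has four ingredients:
\begin{itemize}
\item[\textbf{A.}] \emph{Convergence of the second moment}, obtained by summing a geometric series.
\item[\textbf{B.}] \emph{A third moment bound}, obtained by an induction on the collisions of three walks.
\item[\textbf{C.}] \emph{An influence bound}: the disorder in a time strip of width $\eps$ changes the partition function by $O(\eps^{9/20})$ in $L^{5/2}$.
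\item[\textbf{D.}] \emph{A Lindeberg exchange} between the time slices of two polymers.
\end{itemize}

\subsection{Related literature}
We compare our argument with the earlier ones and indicate what we take from them.

\subsubsection*{Coarse-graining}
The proof in \cite{CSZ23} approximates the polymer by a coarse-grained model and applies a Lindeberg principle for polynomials of dependent variables. It uses local renewal theorems from \cite{CSZ19a}, as well as fourth moment bounds for the polymer and for the coarse-grained model, which rest on a Hardy--Littlewood--Sobolev type inequality. We keep its overall plan, which is to show that the laws form a Cauchy sequence. Clark \cite{Cla21} followed the same plan on hierarchical lattices.

\subsubsection*{Axiomatic characterization}
The work closest to ours is that of Tsai \cite{Tsa24}, and \emph{the idea of exchanging whole time slices is his}. He shows that the SHF is characterized by continuity, independent increments, a Chapman--Kolmogorov property and its first four moments. To deduce convergence of a model, one has to identify the limits of these moments with the delta-Bose semigroup of \cite{GQT21} and to verify the other axioms for the limit points. This is done for the mollified equation in \cite{Tsa24}, for continuous-time polymers by Surendranath \cite{Sur26}, and for a large class of linear flows, including discrete polymers, by Drillick, Hou and Parekh \cite{DHP26}. In \cite[Remark~1.4]{Tsa24} it is suggested that two matching moments and a bound on one absolute moment of order $p>2$ should be enough.

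These works prove more than convergence of one model. For Theorem~\ref{th:main}, however, most of their machinery can be avoided, for two reasons. First, we exchange slices \emph{before} taking the limit, when they are ordinary integral kernels. There is then no product of random measures to define and no axiom to check. Second, the exchange error is bounded in \cite{Tsa24} through a centered fourth moment, using diagram expansions and weighted $L^p$ operator estimates. We obtain the required cancellation from a martingale inequality in the \emph{space} direction. After that, a rough bound on an uncentered third moment is enough. No moment beyond the second has to converge.

\subsubsection*{Moment estimates}
The limiting second moment goes back to Bertini and Cancrini \cite{BC98}; see \cite{CSZ19a,CSZ19b} for polymers. Our computation is a lattice form of the resolvent formula for a point interaction \cite{AGHH05}. The decomposition of the third moment into stretches comes from \cite{CSZ19b}, and the use of a large Laplace parameter is as in \cite{GQT21,CSZ23}. Our induction with a power weight is a Schur test, in the spirit of \cite[Lemma~3.1]{DFT94} and \cite[Lemma~6.8]{CSZ23}. Much sharper moment estimates at small scales can be found in \cite{LZ24}.

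\subsubsection*{Influence bounds}
Moment inequalities of Efron--Stein type are classical \cite{BBLM05}, and the $L^2$ version is applied to critical polymers in \cite{GGH26}. Removing the disorder from a time strip is also a known device, used for instance in \cite{CSZ25}. It parallels the insertion of a heat kernel between two pieces of the SHF in \cite{CM24}.

\subsection{Structure of the paper}
Section~\ref{sec:outline} outlines the proof, and Section~\ref{sec:tools} sets up the tools. Ingredients \textbf A, \textbf B and \textbf C are proved in Sections~\ref{sec:second}, \ref{sec:third} and~\ref{sec:influence}. Section~\ref{sec:proof} carries out the exchange and concludes.

\subsection*{Notation}
We write $g_t(x):=(2\pi t)^{-1}e^{-|x|^2/2t}$ for the heat kernel on $\R^2$ and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\R^2)$. Norms of functions are denoted by $\|\cdot\|_p$ and norms of random variables by $\|\cdot\|_{L^p}$. From now on we fix weights as in Theorem~\ref{th:general} and a time horizon $T\ge1$. Constants $C$ may change from line to line. They may depend on $T$, on the sequence of weights and on the test functions, but not on $N$.

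\section{Proof outline}\label{sec:outline}

Cut time into slices of width $\eps$. A partition function is then a matrix element $\langle\varphi,B_1B_2\cdots B_L\psi\rangle$ of a product of $L\approx1/\eps$ independent random kernels on $\R^2$. Kernels coming from different lattices act on the same space, so they can be multiplied. We pass from scale $M$ to scale $N$ by replacing one factor at a time.

The matrix element is linear in each factor. Suppose that the old and the new factor have nearly the same mean and covariance. Then the cost of one replacement is of order $\bbE|\Delta|^{5/2}$, where $\Delta$ is the fluctuation caused by that factor. Since there are $L$ replacements, we need
\begin{equation}\label{eq:goal}
\bbE|\Delta|^{5/2}=o(\eps).
\end{equation}

To see why \eqref{eq:goal} should hold, divide the slice into boxes of spatial side $\sqrt\eps$. About $1/\eps$ boxes matter, and the paths through each of them contribute about $\eps$ to the partition function. The boxes contain independent disorder, so their fluctuations add in square, and $\Delta$ is about $\eps\cdot\eps^{-1/2}=\eps^{1/2}$. This gives $\eps^{5/4}$ in \eqref{eq:goal}, with a power of $\eps$ to spare. We may therefore bound the fluctuation due to a box by the \emph{entire} contribution of the paths through it. This is a non-negative quantity, and a third moment bound which loses a small power of $\eps$ controls it well enough.

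It remains to match means and covariances. For this we remove the disorder near the two ends of each slice, which smooths the kernels and makes their means and covariances converge uniformly. The cost of the removal is controlled by the same influence bound that gives \eqref{eq:goal}.

\section{Notation and tools}\label{sec:tools}

\subsection{Random walk estimates}
The local limit theorem \cite[Chapter~2]{LL10} states that
\begin{equation}\label{eq:llt}
q_n(z)=2g_{n/2}(z)+o(1/n)\qquad\text{as }n\to\infty,
\end{equation}
uniformly over $z$ such that $n$ and the coordinate sum of $z$ have the same parity. For other $z$ we have $q_n(z)=0$. In particular $\sup_zq_n(z)\le C/n$. By the maximal form of Hoeffding's inequality, for the walk started at $0$,
\begin{equation}\label{eq:tail}
\P\Big(\max_{k\le T\ell}|S_k|\ge r\sqrt\ell\Big)\le Ce^{-r}\qquad\text{for all real }\ell\ge1\text{ and }r\in\R.
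\end{equation}

The third moment bound rests on the two inequalities below. Set
\[
a:=\frac1{12},\qquad h_N(z):=\Big(\frac{N}{1+|z|^2}\Big)^{a}.
\]

\begin{lemma}\label{lem:rw}
For all $z\in\Z^2$ and all integers $N,t\ge1$,
\begin{align}
\E[h_N(z+S_t)]&\le C\,(N/t)^a,\label{eq:rw1}\\
\sum_{n\ge1}q_{2n}(z)\,(N/n)^a&\le C\,h_N(z).\label{eq:rw2}
\end{align}
\end{lemma}

\begin{proof}
By homogeneity we may take $N=1$. Distinguishing whether $|z+S_t|^2$ exceeds $t$ or not, we get
\[
\E[h_1(z+S_t)]\le t^{-a}+\frac Ct\sum_{|y|^2\le t}(1+|y|^2)^{-a}\le Ct^{-a}.
\]
Next, in $q_{2n}(z)=\sum_yq_n(y)q_n(z-y)$, one of $|y|$ and $|z-y|$ is at least $|z|/2$. By Chebyshev's inequality,
\[
q_{2n}(z)\le\frac Cn\,\P(|S_n|\ge|z|/2)\le\frac{C}{n+r},\qquad r:=1+|z|^2.
\]
Hence the sum in \eqref{eq:rw2} is at most $C\int_0^\infty s^{-a}(s+r)^{-1}\dd s=C'r^{-a}$.
\end{proof}

\subsection{Propagators}
Let $0\le m\le n\le TN$ be even integers and let $D\subseteq\{m,\dots,n\}$. The \emph{propagator at scale $N$ with active times $D$} is the non-negative random kernel
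\begin{equation}\label{eq:A}
A^{N,D}_{m,n}(x,y):=\frac N2\,\E\bigg[\prod_{k\in D}\eta_N(k,S_k)\,\ind_{\{S_n=y_N\}}\,\bigg|\,S_m=x_N\bigg],
\qquad x,y\in\R^2.
\end{equation}
Thus $\cZ_{N;s,t}$ has density $\frac12A^{N,D}_{\ev{Ns},\ev{Nt}}$, where $D$ consists of all times strictly between the two endpoints. Kernels are composed with respect to Lebesgue measure, and they act on functions by
\[
(A\psi)(x):=\int A(x,y)\psi(y)\,\dd y,\qquad(\varphi A)(y):=\int\varphi(x)A(x,y)\,\dd x.
\]
Each cell $\{y:y_N=z\}$ has area $2/N$, and the following properties are immediate.
\begin{itemize}
\item[(P1)] \emph{Composition.} Let $r\in[m,n]$ be even, and let $D$ be the disjoint union of $D'\subseteq[m,r]$ and $D''\subseteq[r,n]$. Then $A^{N,D}_{m,n}=A^{N,D'}_{m,r}A^{N,D''}_{r,n}$, and the two factors use disjoint sets of weights.
\item[(P2)] \emph{Time reversal.} The transpose of $A^{N,D}_{m,n}$ is the propagator with active times $m+n-D$ in the reflected environment $\eta_N(m+n-k,z)$.
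\item[(P3)] \emph{Averaging.} Integrating out the weights at the times in a set $I$ turns $A^{N,D}_{m,n}$ into $A^{N,D\setminus I}_{m,n}$. In particular $\bbE[A^{N,D}_{m,n}(x,y)]=\frac N2q_{n-m}(y_N-x_N)$.
\end{itemize}

\subsection{Collision expansion}
For sites $z_1,z_2,z_3\in\Z^2$ we have
\begin{align}
\bbE\Big[\prod_{i=1}^2\eta_N(k,z_i)\Big]&=1+\sigma_N^2\ind_{\{z_1=z_2\}},\label{eq:two}\\
\bbE\Big[\prod_{i=1}^3\eta_N(k,z_i)\Big]&\le1+\sigma_N^2\sum_{i<j}\ind_{\{z_i=z_j\}}+\kappa_N\ind_{\{z_1=z_2=z_3\}}.\label{eq:three}
\end{align}
Expanding a product over $k$ of such factors gives a sum over collision times of independent walks. The total weight of a sequence of collisions of two walks, which starts at $(0,0)$ and ends at $(\ell,w)$, is
\begin{equation}\label{eq:U}
U_N(\ell,w):=\sum_{r\ge0}\sigma_N^{2(r+1)}
\sum_{\substack{0=n_0<\dots<n_r=\ell\\ z_0=0,\ z_1,\dots,z_r\in\Z^2,\ z_r=w}}\ \prod_{i=1}^rq_{n_i-n_{i-1}}(z_i-z_{i-1})^2.
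\end{equation}
The term $r=0$ is $\sigma_N^2\ind_{\{(\ell,w)=(0,0)\}}$. We record these weights in a measure on $[0,\infty)\times\R^2$:
\[
\nu_N:=\sum_{\ell\ge0,\ w\in\Z^2}U_N(\ell,w)\,\delta_{(\ell/N,\,w/\sqrt N)}.
\]

\subsection{An Efron--Stein inequality}
\begin{lemma}\label{lem:ES}
Let $p\ge2$. Let $Y,Y_1,\dots,Y_n$ be independent random elements, let $H\in L^p$ be a function of them, and let $\bbE_b$ denote integration over $Y_b$ alone. Then
\[
\big\|H-\bbE[H\,|\,Y]\big\|_{L^p}^2\le C_p\sum_{b=1}^n\|H-\bbE_bH\|_{L^p}^2,
\]
where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
The variables $d_b:=\bbE[H-\bbE_bH\,|\,Y,Y_1,\dots,Y_b]$ are martingale differences with sum $H-\bbE[H\,|\,Y]$. Burkholder's inequality \cite{Bur73} states that $\|\sum_bd_b\|_{L^p}^2\le C_p\|\sum_bd_b^2\|_{L^{p/2}}$. The last norm is at most $\sum_b\|d_b\|_{L^p}^2$, and $\|d_b\|_{L^p}\le\|H-\bbE_bH\|_{L^p}$ by Jensen's inequality.
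\end{proof}

\section{Convergence of the second moment}\label{sec:second}

This is the only section in which the precise form of \eqref{eq:window} is used. We denote by $\gamma$ the Euler--Mascheroni constant.

\begin{lemma}\label{lem:nu}
Let $\lambda>e^{\vartheta-\gamma}$. The measures $e^{-\lambda\tau}\nu_N(\dd\tau,\dd v)$ are finite for large $N$ and converge weakly. Their total mass converges to $\pi/(\log\lambda+\gamma-\vartheta)$.
\end{lemma}

\begin{proof}
Fix $k\in\R^2$ and a complex number $\zeta$ with real part $\lambda$. Set
\[
Q_N(\zeta,k):=\sum_{n\ge1}\sum_{z\in\Z^2}q_n(z)^2\,e^{-\zeta n/N+\ii k\cdot z/\sqrt N}.
\]
By the symmetry of the walk, $R_N-Q_N(\zeta,k)=\frac1N\sum_{n\ge1}f_N(n)$, where
\[
f_N(n):=\E\Big[Nq_n(S_n)\Big(\ind_{\{n\le N\}}-e^{-\zeta n/N}\cos\frac{k\cdot S_n}{\sqrt N}\Big)\Big].
\]
We have $Nq_n\le CN/n$ and $\E|S_n|^2=n$. Hence $|f_N(n)|\le C(|\zeta|+|k|^2)$ for $n\le N$, and $|f_N(n)|\le Ce^{-\lambda n/N}$ for $n>N$. If $n/N\to t\in(0,\infty)\setminus\{1\}$, then \eqref{eq:llt} and the central limit theorem give
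\[
f_N(n)\longrightarrow2\int_{\R^2}g_{t/2}(x)^2\big(\ind_{\{t\le1\}}-e^{-\zeta t}\cos(k\cdot x)\big)\dd x
=\frac{\ind_{\{t\le1\}}-e^{-(\zeta+|k|^2/8)t}}{\pi t}.
\]
Recall that $\int_0^\infty(\ind_{\{t\le1\}}-e^{-ct})\,\dd t/t=\log c+\gamma$ when $\operatorname{Re}c>0$. By \eqref{eq:window} we also have $\sigma_N^{-2}=R_N-\vartheta/\pi+o(1)$. Dominated convergence therefore yields
\[
\sigma_N^{-2}-Q_N(\zeta,k)\longrightarrow\frac1\pi\big(\log(\zeta+|k|^2/8)+\gamma-\vartheta\big).
\]
The limit has positive real part. Taking $(\zeta,k)=(\lambda,0)$, we see that $\sigma_N^2Q_N(\lambda,0)<1$ for large $N$. The transform of \eqref{eq:U} is then an absolutely convergent geometric series, and
\[
\int e^{-\zeta\tau+\ii k\cdot v}\,\nu_N(\dd\tau,\dd v)=\frac{\sigma_N^2}{1-\sigma_N^2Q_N(\zeta,k)}
\longrightarrow\frac{\pi}{\log(\zeta+|k|^2/8)+\gamma-\vartheta}.
\]
The right side is continuous in $(\operatorname{Im}\zeta,k)$, so L\'evy's continuity theorem applies.
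\end{proof}

We now consider a time slice with no disorder near its ends. Given $0\le s<t\le T$ and $0<\delta<(t-s)/2$, we set, for large $N$,
\begin{equation}\label{eq:B}
B^N_{s,t,\delta}:=A^{N,D}_{\ev{Ns},\ev{Nt}}\qquad\text{with}\quad D:=\Z\cap[N(s+\delta),N(t-\delta)].
\end{equation}

\begin{proposition}[Mean and covariance]\label{prop:second}
Fix $s,t,\delta$ and write $B^N:=B^N_{s,t,\delta}$. As $N\to\infty$, the functions
\[
\bbE[B^N(x,y)]\qquad\text{and}\qquad K_N(x,x';y,y'):=\operatorname{Cov}\big(B^N(x,y),B^N(x',y')\big)
\]
converge uniformly in $x,x',y,y'\in\R^2$.
\end{proposition}

\begin{proof}
Let $m:=\ev{Ns}$, $n:=\ev{Nt}$ and $p_k(z):=\frac N2q_k(z)$. By \eqref{eq:llt},
\begin{equation}\label{eq:p}
p_k(z)=g_{k/2N}(z/\sqrt N)+o(1),
\end{equation}
uniformly over $k\ge\delta N/2$ and $z$ of the same parity as $k$. Together with (P3), this proves the claim for the mean.

For the covariance, use \eqref{eq:two} and expand the product over $k\in D$. The term without collisions is the product of the means. In each other term, let $j$ and $j+\ell$ be the first and last selected times, and let $w$ be the displacement between them. Since $D$ is an interval, the collisions in between sum to $U_N(\ell,w)$. Thus $K_N=\sum_{\ell,w}U_N(\ell,w)\Phi_N(\ell,w)$, where, with $X_j:=x_N+S_{j-m}$,
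\[
\Phi_N(\ell,w):=\frac2N\sum_{j:\ j,\,j+\ell\in D}
\E\big[p_{j-m}(X_j-x'_N)\,p_{n-j-\ell}(y_N-X_j-w)\,p_{n-j-\ell}(y'_N-X_j-w)\big].
\]
When $U_N(\ell,w)>0$, all parities match and \eqref{eq:p} applies to the three factors. The resulting heat kernels have times at least $\delta/4$, so they are bounded and Lipschitz in time and space, with constants depending only on $\delta$.

Weak convergence of finite measures is uniform over functions with a given bound and a given Lipschitz constant \cite[Theorem~11.3.3]{Dud02}. Hence the central limit theorem for $S_{j-m}$ and a Riemann sum in $j$ give
\[
\Phi_N(\ell,w)=\Phi(\ell/N,w/\sqrt N)+o(1),
\]
uniformly in $x,x',y,y'$ and in $(\ell,w)$ with $U_N(\ell,w)>0$. Here
\[
\Phi(\tau,v):=2\int_{s+\delta}^{t-\delta-\tau}\!\dd r\int_{\R^2}\dd z\;
g_{\frac{r-s}2}(z-x)\,g_{\frac{r-s}2}(z-x')\,g_{\frac{t-r-\tau}2}(y-z-v)\,g_{\frac{t-r-\tau}2}(y'-z-v)
\]
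for $\tau\le t-s-2\delta$, and $\Phi:=0$ for larger $\tau$.

Both $\Phi_N(\ell,w)$ and $\Phi(\ell/N,w/\sqrt N)$ vanish for $\ell>TN$, and $\nu_N([0,T]\times\R^2)$ is bounded by Lemma~\ref{lem:nu}. So $K_N=\int\Phi\,\dd\nu_N+o(1)$ uniformly. Finally, fix $\lambda>e^{\vartheta-\gamma}$. The functions $e^{\lambda\tau}\Phi(\tau,v)$ are bounded and Lipschitz uniformly in $x,x',y,y'$, so $\int\Phi\,\dd\nu_N$ converges uniformly by Lemma~\ref{lem:nu}.
\end{proof}

\section{A third moment bound}\label{sec:third}

For distinct points $x_1,x_2,x_3\in\R^2$, define
\[
W(x_1,x_2,x_3):=1+\sum_{i<j}|x_i-x_j|^{-1/6}.
\]

\begin{proposition}[Third moment]\label{prop:third}
There are $C,N_0<\infty$ such that every propagator $A$ at a scale $N\ge N_0$ satisfies
\begin{equation}\label{eq:third}
\bbE\Big[\prod_{i=1}^3(A1)(x_i)\Big]\le C\,W(x_1,x_2,x_3).
\end{equation}
The same bound holds for $1A$ in place of $A1$.
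\end{proposition}

\begin{proof}
By (P2) it is enough to treat $A1$, and we may assume that $A$ starts at time $0$.

\smallskip\noindent\textbf{Step 1: Stretches.}
Let $S^1,S^2,S^3$ be independent walks started from $z=(z_1,z_2,z_3)$, where $z_i:=(x_i)_N$. We apply \eqref{eq:three} at each active time. The factor at time $0$, if present, is bounded by a constant. The right side of \eqref{eq:three} is at least one, so we may also insert it at the inactive times. Hence the left side of \eqref{eq:third} is at most $C\,\mathcal M(z)$, where
\[
\mathcal M(z):=\E\prod_{1\le n\le TN}\Big(1+\sigma_N^2\sum_{i<j}\ind_{\{S^i_n=S^j_n\}}+\kappa_N\ind_{\{S^1_n=S^2_n=S^3_n\}}\Big).
\]
Expand the product. A term is an increasing sequence of times, each carrying one of the labels $12$, $13$, $23$ or $*$, where $*$ stands for the triple collision. Split the sequence into \emph{stretches}: a stretch is either a maximal run of equal pair labels or a single time labeled $*$. The \emph{duration} of a stretch is its last time minus its first time. Its \emph{waiting time} is its first time minus the last time of the previous stretch (or minus $0$, for the first stretch).

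Let $\lambda>e^{\vartheta-\gamma}$, to be chosen later. Multiply each stretch of duration $\ell$ by $e^{-\lambda\ell/N}$. This decreases a term by a factor of at most $e^{\lambda T}$. Then relax the constraint that all times are at most $TN$ to the constraint that all waiting times are at most $TN$. Let $F_k^\alpha(z)$ be the resulting sum over sequences with exactly $k$ stretches, the first of which has label $\alpha$. Then
\begin{equation}\label{eq:M}
\mathcal M(z)\le1+e^{\lambda T}\sum_{k\ge1}\sum_\alpha F_k^\alpha(z).
\end{equation}

Set $G_0^\alpha:=1$. For $k\ge1$, let $G_k^\alpha$ be the sum of $F_k^\beta$ over the labels $\beta$ that can follow a stretch labeled $\alpha$. These are all $\beta\ne\alpha$ if $\alpha$ is a pair, and all four labels if $\alpha=*$. A stretch labeled $12$ places no constraint on the third walk. Therefore the Markov property gives, for $k\ge0$,
\begin{align}
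F_{k+1}^{12}(z)&=\sum_{1\le t\le TN}\sum_{y}q_t(y-z_1)q_t(y-z_2)\sum_{\ell,w}e^{-\lambda\ell/N}U_N(\ell,w)\notag\\
&\hspace{4cm}\times\E\big[G_k^{12}(y+w,y+w,z_3+S_{t+\ell})\big],\label{eq:rec1}\\
F_{k+1}^{*}(z)&=\kappa_N\sum_{1\le t\le TN}\sum_yq_t(y-z_1)q_t(y-z_2)q_t(y-z_3)\,G_k^*(y,y,y),\label{eq:rec2}
\end{align}
and symmetrically for the labels $13$ and $23$.

\smallskip\noindent\textbf{Step 2: Induction.}
Let $\rho:=\kappa_N+\sum_{\ell,w}e^{-\lambda\ell/N}U_N(\ell,w)$. We claim that there is a constant $C_*$, depending only on $T$, such that for all $k\ge1$, all $z$ and all $i<j$,
\begin{equation}\label{eq:claim}
\max\big\{F_k^{ij}(z),F_k^*(z)\big\}\le(C_*\rho)^k\,h_N(z_i-z_j).
\end{equation}
In this step the constants $C,C'$ depend only on $T$, and not on $C_*$ or $\lambda$.

Suppose that $k=0$, or that \eqref{eq:claim} holds for $k$. Then, for $1\le t\le TN$, $\ell\ge0$ and $y\in\Z^2$,
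\begin{equation}\label{eq:G}
\max\Big\{\E\big[G_k^{12}(y,y,z_3+S_{t+\ell})\big],\ q_t(y-z_3)\,G_k^*(y,y,y)\Big\}\le C\,(C_*\rho)^k(N/t)^a.
\end{equation}
For $k=0$ this is true because $1\le T^a(N/t)^a$. For $k\ge1$, the point is that \emph{every label which can follow $12$ involves the third walk}. So \eqref{eq:claim} gives $G_k^{12}(y,y,y')\le3(C_*\rho)^kh_N(y'-y)$, and the first bound follows from \eqref{eq:rw1}. The second bound follows from $G_k^*(y,y,y)\le4(C_*\rho)^kN^a$ and $q_t\le C/t\le Ct^{-a}$.

Insert \eqref{eq:G} into \eqref{eq:rec1} and \eqref{eq:rec2}, and sum over $y$. By \eqref{eq:rw2},
\[
\max\big\{F_{k+1}^{12}(z),F_{k+1}^*(z)\big\}
\le C\rho\,(C_*\rho)^k\sum_{t\ge1}q_{2t}(z_1-z_2)(N/t)^a
\le C'\rho\,(C_*\rho)^kh_N(z_1-z_2).
\]
By symmetry the same holds for the other pairs. This proves \eqref{eq:claim} with $C_*:=C'$.

\smallskip\noindent\textbf{Step 3: Conclusion.}
By Lemma~\ref{lem:nu} and \eqref{eq:kappa}, $\rho\to\pi/(\log\lambda+\gamma-\vartheta)$ as $N\to\infty$. So we can fix $\lambda$ and then $N_0$ such that $C_*\rho\le\frac12$ for $N\ge N_0$. Then \eqref{eq:M} and \eqref{eq:claim} give
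\[
\mathcal M(z)\le1+C\sum_{i<j}h_N(z_i-z_j).
\]
Finally, $\sqrt N|x_i-x_j|\le|z_i-z_j|+2$, so that $h_N(z_i-z_j)\le C|x_i-x_j|^{-1/6}$.
\end{proof}

\section{The influence of a time strip}\label{sec:influence}

The next estimate allows two different scales on the two sides of a given time, as required by the exchange argument.

\begin{proposition}[Influence bound]\label{prop:influence}
Let $\varphi,\psi\in C_c(\R^2)$ be non-negative. Let $A=A^{N,D}_{m,n}$ and $A'$ be propagators built from independent sets of weights, at scales $N\ge N_0$ and $N'\ge N_0$. Let $1/N\le\eps\le1$, let $I\subseteq D$, and set $\hat A:=A^{N,D\setminus I}_{m,n}$.
\begin{itemize}
\item[(i)] If $I\subseteq[m,m+\eps N]$, and $u=\varphi$ or $u=\varphi A'$, then $\|\langle u,(A-\hat A)\psi\rangle\|_{L^{5/2}}\le C\eps^{9/20}$.
\item[(ii)] If $I\subseteq[n-\eps N,n]$, and $v=\psi$ or $v=A'\psi$, then $\|\langle\varphi,(A-\hat A)v\rangle\|_{L^{5/2}}\le C\eps^{9/20}$.
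\end{itemize}
The constant $C$ does not depend on $A$, $A'$, $I$ or $\eps$.
\end{proposition}

\begin{proof}
By (P2) it suffices to prove (i). We use the two bounds
\begin{equation}\label{eq:u}
\bbE[u(x)]\le Ce^{-|x|},\qquad\bbE[u(x_1)u(x_2)u(x_3)]\le C\,W(x_1,x_2,x_3),
\end{equation}
which are trivial for $u=\varphi$. For $u=\varphi A'$, the first follows from (P3) and \eqref{eq:tail}, because $\varphi$ is bounded and has compact support. The second follows from $u\le\|\varphi\|_\infty\,(1A')$ and Proposition~\ref{prop:third}.

\smallskip\noindent\textbf{Step 1: Reduction to boxes.}
Tile $\R^2$ by the squares $Q_b:=\sqrt\eps\,(b+[0,1)^2)$, $b\in\Z^2$. Let $Y_b$ be the family of weights $\eta_N(k,z)$ used by $A$ with $k\in I$ and $z\in\sqrt NQ_b$. Let $Y$ consist of all other weights used by $A$ or $A'$. The variable $H:=\langle u,A\psi\rangle$ depends on finitely many weights, and $\bbE[H\,|\,Y]=\langle u,\hat A\psi\rangle$ by (P3).

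By \eqref{eq:A}, $H$ is an integral over starting points $x$ of a sum over paths. For $b,c\in\Z^2$, let $X_{c,b}\ge0$ be the contribution to $H$ of the points $x\in Q_c$ and of the paths that visit $\sqrt NQ_b$ at some time in $I$. Since $H-\sum_cX_{c,b}$ does not depend on $Y_b$, we have $\|H-\bbE_bH\|_{L^{5/2}}\le2\sum_c\|X_{c,b}\|_{L^{5/2}}$. Lemma~\ref{lem:ES} then gives
\begin{equation}\label{eq:boxes}
\|\langle u,(A-\hat A)\psi\rangle\|_{L^{5/2}}^2\le C\sum_b\Big(\sum_c\|X_{c,b}\|_{L^{5/2}}\Big)^2.
\end{equation}

\smallskip\noindent\textbf{Step 2: One box.}
A path counted in $X_{c,b}$ travels a distance of at least $(|b-c|-3)\sqrt{\eps N}$ within $\eps N$ steps. The square $Q_c$ has area $\eps$, so \eqref{eq:tail} and \eqref{eq:u} give
\[
\bbE[X_{c,b}]\le C\eps\,e^{-\sqrt\eps|c|-|b-c|}.
\]
Dropping the constraint on the path, we also have $X_{c,b}\le\|\psi\|_\infty\int_{Q_c}u(x)(A1)(x)\,\dd x$. Since $u$ and $A$ are independent, \eqref{eq:u} and Proposition~\ref{prop:third} give
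\[
\bbE[X_{c,b}^3]\le C\int_{Q_c^3}W(x_1,x_2,x_3)^2\,\dd x_1\dd x_2\dd x_3\le C\eps^{3-1/6}.
\]
By H\"older's inequality,
\[
\|X_{c,b}\|_{L^{5/2}}\le\bbE[X_{c,b}]^{1/10}\,\bbE[X_{c,b}^3]^{3/10}
\le C\eps^{19/20}\,e^{-\sqrt\eps|c|/10}\,e^{-|b-c|/10}.
\]

\smallskip\noindent\textbf{Step 3: Summation.}
Young's inequality $\|f*f'\|_{\ell^2}\le\|f\|_{\ell^2}\|f'\|_{\ell^1}$ bounds the right side of \eqref{eq:boxes} by
\[
C\eps^{19/10}\sum_{c\in\Z^2}e^{-\sqrt\eps|c|/5}\le C\eps^{9/10}.\qedhere
\]
\end{proof}

\section{Proof of the main results: Theorems~\ref{th:main} and~\ref{th:general}}\label{sec:proof}

\subsection{Exchanging time slices}
For $j=1,\dots,J$, fix $c_j\in\R$, times $0\le s_j<t_j\le T$, and non-negative functions $\varphi_j,\psi_j\in C_c(\R^2)$. Let $A_{N,j}$ be the propagator such that $\cZ_{N;s_j,t_j}$ has density $\frac12A_{N,j}$, and set
\[
F_N:=\sum_{j=1}^Jc_j\langle\varphi_j,A_{N,j}\psi_j\rangle.
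\]

\begin{proposition}\label{prop:cauchy}
The sequence $\bbE[e^{\ii F_N}]$ converges as $N\to\infty$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,\frac12)$. Let $0=\tau_0<\dots<\tau_L=T$ be the partition formed by $T$, the multiples of $\eps$ in $[0,T]$, and all the $s_j$ and $t_j$. Its mesh is at most $\eps$, and $L\le C/\eps$. Fix $\delta>0$ smaller than half of every $\tau_i-\tau_{i-1}$. Below, constants do not depend on $\eps$ or $\delta$, while $N$ and $M$ are large depending on both.

\smallskip\noindent\textbf{Step 1: Separating the slices.}
Define $F_N^\delta$ like $F_N$, but deactivate all times in the windows $\{k:|k-N\tau_i|<\delta N\}$, $0\le i\le L$. We deactivate one window at a time in each $A_{N,j}$. Let $I$ be the set of active times in the window, and let $m$ be the largest even integer with $m\le\min I$. Then $I\subseteq[m,m+3\delta N]$. Factorize the current propagator at time $m$ by (P1), giving the times $k\ge m$ to the second factor, and apply Proposition~\ref{prop:influence}(i) with $3\delta$ in place of $\eps$. Summing over the windows, we get
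\begin{equation}\label{eq:gap}
\bbE|F_N-F_N^\delta|\le CL\,\delta^{9/20}.
\end{equation}

Let $B_i^N:=B^N_{\tau_{i-1},\tau_i,\delta}$ be as in \eqref{eq:B}. By (P1), the kernels $B_1^N,\dots,B_L^N$ are independent and $F_N^\delta=\mathcal F(B_1^N,\dots,B_L^N)$, where
\[
\mathcal F(B_1,\dots,B_L):=\sum_{j=1}^Jc_j\Big\langle\varphi_j,\Big(\prod_{i\in\mathcal I_j}B_i\Big)\psi_j\Big\rangle,
\qquad\mathcal I_j:=\{i:s_j<\tau_i\le t_j\}.
\]
Products of kernels are taken in increasing order of the index.

\smallskip\noindent\textbf{Step 2: One exchange.}
Take independent environments at scales $N$ and $M$, and define
\[
H_i:=\mathcal F(B_1^N,\dots,B_i^N,B_{i+1}^M,\dots,B_L^M),\qquad0\le i\le L.
\]
Then $H_0=F_M^\delta$ and $H_L=F_N^\delta$. Fix $i\ge1$, and let $\cG$ be the $\sigma$-field generated by $(B_l^N)_{l<i}$ and $(B_l^M)_{l>i}$. For each $j$ such that $i\in\mathcal I_j$, set
\[
u_j:=\varphi_j\prod_{l\in\mathcal I_j,\ l<i}B_l^N,\qquad
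v_j:=\Big(\prod_{l\in\mathcal I_j,\ l>i}B_l^M\Big)\psi_j,
\]
where an empty product is the identity. In the rest of this step, sums over $j$ run over these indices. Define
\[
\mu_N:=\sum_jc_j\langle u_j,\bbE[B_i^N]v_j\rangle,\qquad
\Delta_N:=\sum_jc_j\big\langle u_j,(B_i^N-\bbE[B_i^N])v_j\big\rangle,\qquad
V_N:=\bbE[\Delta_N^2\,|\,\cG].
\]
Define $\mu_M,\Delta_M,V_M$ by replacing $B_i^N$ with $B_i^M$, keeping the same $u_j$ and $v_j$. Then
\[
H_i=G+\mu_N+\Delta_N,\qquad H_{i-1}=G+\mu_M+\Delta_M,
\]
where $G$, $\mu_N$ and $\mu_M$ are $\cG$-measurable, and $\bbE[\Delta_N\,|\,\cG]=\bbE[\Delta_M\,|\,\cG]=0$. For real $x$ we have $|e^{\ii x}-1-\ii x+x^2/2|\le|x|^{5/2}$. Conditioning on $\cG$, we obtain
\begin{equation}\label{eq:swap}
\big|\bbE[e^{\ii H_i}]-\bbE[e^{\ii H_{i-1}}]\big|
\le\bbE|\mu_N-\mu_M|+\tfrac12\bbE|V_N-V_M|+\bbE|\Delta_N|^{5/2}+\bbE|\Delta_M|^{5/2}.
\end{equation}

Consider the last two terms. The product $A:=\prod_{l\in\mathcal I_j,\,l\ge i}B_l^M$ is a propagator at scale $M$. By (P3), replacing $B_i^M$ with its mean amounts to deactivating times among the first $2\eps M$ steps of $A$. So Proposition~\ref{prop:influence}(i) applies to each summand of $\Delta_M$. In the same way, Proposition~\ref{prop:influence}(ii) applies to each summand of $\Delta_N$, with $A:=\prod_{l\in\mathcal I_j,\,l\le i}B_l^N$. Hence
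\begin{equation}\label{eq:Delta}
\bbE|\Delta_N|^{5/2}+\bbE|\Delta_M|^{5/2}\le C\eps^{9/8}.
\end{equation}

For the first two terms, let $K_N$ and $K_M$ be the covariance kernels of $B_i^N$ and $B_i^M$, and let $\Gamma:=\sum_j|c_j|\,\|u_j\|_1\|v_j\|_1$. Then
\[
|\mu_N-\mu_M|\le\Gamma\,\big\|\bbE[B_i^N]-\bbE[B_i^M]\big\|_\infty,\qquad
|V_N-V_M|\le\Gamma^2\,\|K_N-K_M\|_\infty.
\]
The norm $\|u_j\|_1$ equals either $\|\varphi_j\|_1$ or $\langle\varphi_j,A'1\rangle$ for a propagator $A'$. Since $W$ is locally integrable, its third moment is bounded by Proposition~\ref{prop:third}. The same holds for $\|v_j\|_1$, which is independent of $\|u_j\|_1$. Thus $\bbE[\Gamma^2]\le C$. By Proposition~\ref{prop:second}, the first two terms in \eqref{eq:swap} vanish as $N,M\to\infty$.

\smallskip\noindent\textbf{Step 3: Conclusion.}
Sum \eqref{eq:swap} over $i$, and use \eqref{eq:gap}, \eqref{eq:Delta} and $L\le C/\eps$. We obtain
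\[
\limsup_{N,M\to\infty}\big|\bbE[e^{\ii F_N}]-\bbE[e^{\ii F_M}]\big|\le C\eps^{-1}\delta^{9/20}+C\eps^{1/8}.
\]
Letting $\delta\downarrow0$ and then $\eps\downarrow0$ shows that the sequence is Cauchy.
\end{proof}

\subsection{Proof of Theorem~\ref{th:general}}
The measures $\cZ_{N;s,s}$ are deterministic and converge vaguely to $\frac12\dd x\,\delta_x(\dd y)$. So it suffices to consider finitely many pairs $s_j<t_j$, and we choose $T$ larger than all $t_j$. By (P3), for every compact set $K\subseteq\R^2$ of area $|K|$,
\begin{equation}\label{eq:mass}
\bbE\big[\cZ_{N;s,t}(K\times\R^2)\big]=\tfrac12|K|.
\end{equation}
A sequence of random measures is tight for the vague topology if the mass of each compact set is tight \cite[Lemma~14.15]{Kal97}. Hence the vectors $(\cZ_{N;s_j,t_j})_j$ are tight.

Every $f\in C_c(\R^2\times\R^2)$ is a uniform limit of linear combinations of products $\varphi(x)\psi(y)$, with $\varphi,\psi\ge0$ continuous and supported in a fixed compact set. By \eqref{eq:mass}, such approximations converge in $L^1$ after integration against $\cZ_{N;s,t}$, uniformly in $N$. Proposition~\ref{prop:cauchy}, in which the pairs $(s_j,t_j)$ may repeat, therefore shows that
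\[
\bbE\Big[\exp\Big(\ii\sum_j\int f_j\,\dd\cZ_{N;s_j,t_j}\Big)\Big]
\]
converges for all $f_j\in C_c(\R^2\times\R^2)$. Expectations of this form determine the law of a vector of random measures. So all subsequential limits coincide, and the vectors converge in law. The limiting laws are consistent, and Kolmogorov's extension theorem yields the process $\cZ^\vartheta$.

For universality, take two sequences of weights that satisfy the assumptions with the same $\vartheta$. Form a third sequence by using the first for even $N$ and the second for odd $N$. It satisfies the same assumptions, so its partition functions converge. Hence the two limits have the same law. \qed

\subsection{Proof of Theorem~\ref{th:main}}
We only need to check \eqref{eq:kappa} for the weights \eqref{eq:eta}. By strict convexity of $\Lambda$, the function $\Lambda(2\beta)-2\Lambda(\beta)$ is strictly increasing where it is finite, and it vanishes at $0$. So \eqref{eq:window} forces $\beta_N\to0$, and $\eta_N\to1$ almost surely. Since $\Lambda\ge0$, we have $\eta_N^3\le1+e^{\beta_0\omega}$ as soon as $3\beta_N\le\beta_0$. Dominated convergence gives $\kappa_N\to0$, and Theorem~\ref{th:general} applies. \qed

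\begin{remark}[Bounded terminal conditions]
In \cite[Theorem~9.1]{CSZ23} the convergence is also stated for the integrals of $\varphi(x)\psi(y)$, with $\varphi\in C_c(\R^2)$ and $\psi$ bounded and continuous. This follows by truncating $\psi$. Indeed, by the first bound in \eqref{eq:u}, the contribution of $\{|y|>R\}$ tends to $0$ in $L^1$ as $R\to\infty$, uniformly in $N$.
\end{remark}

\end{document}
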